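# Strongly Contracted N-Electron Valence State Perturbation Theory from One Copy of the Reference State, Without Reduced Density Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce QW-NEVPT2, a quantum-walk algorithm for the energy of strongly contracted second-order N-electron valence state perturbation theory (SC-NEVPT2). It uses one copy of the active-space state, measures no reduced density matrix (RDM), and makes no cumulant approximation. Error $\epsilon$ is reached with $O(1/\epsilon)$ calls to block encodings of the active-space Hamiltonian and the coupling operators. The query counts contain no logarithms and no factor counting perturbers or RDM elements. They stay bounded as the virtual basis grows, provided the energy denominators stay away from zero. For small $\epsilon$ we prove matching black-box lower bounds, both in the worst case and instance by instance when the core is frozen.

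*Introduction –* A quantum computer can hold the active space of a molecule long before it can hold a converged orbital basis, so dynamic correlation has to be added separately. Krompiec and Muñoz Ramo [1] did this with QRDM-NEVPT2, in which RDMs measured on the device enter a classical SC-NEVPT2 calculation [2]. For $n$ active spin-orbitals, the 4-RDM has $O(n^8)$ elements. Its cumulant approximation can fail for strongly multi-reference states [3], and the filtered approximation tested in Ref. [1] increased the number of measurement circuits. The 4-RDM remains an obstacle in current applications [4].

We show that a fault-tolerant computer can obtain the same energy without any RDM, and we determine how many queries this takes.

*Towards multi-reference calculations without density matrices –* Let $H$ be the active-space Hamiltonian and $\Psi$ a normalized eigenstate with energy $E_0$. We assume that $E_0$ is nondegenerate in its sector of particle number and $S_z$, and lies at least $g$ from the other eigenvalues of that sector.

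A label $l$ lists at most two core holes and two virtual electrons, and there are $L$ nonempty labels. The part of the molecular Hamiltonian that creates $l$ acts on the active space as an operator $V_l$, of degree at most three in creation and annihilation operators. With $l$ present, the Dyall Hamiltonian acts as $H+\Delta_l$, where $\Delta_l$ is a known difference of orbital energies. Put

$$
C=H-E_0,\quad A_l=C+\Delta_l,\quad N_l=\|V_l\Psi\|^2,\quad D_l=\langle V_l\Psi|A_l|V_l\Psi\rangle .
$$

The SC-NEVPT2 correction is

$$
E_{\rm SC}=-\sum_l t_lN_l,\qquad t_l=N_l/D_l. \tag{1}
$$

We set $t_l=0$ if $N_l=0$, and otherwise assume $D_l\ne0$. The 4-RDM enters through $D_l$.

In the spin-free formulation, one label collects all spin assignments $\sigma$ of its external orbitals. Our results cover this case on taking $V_l=\sum_\sigma|\sigma\rangle\langle0|\otimes V_{l\sigma}$, with a spin register of at most four qubits.

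Work since Ref. [1] has lowered the cost of the RDMs. Fitzpatrick et al. [5] reuse informationally complete measurements of the energy. For $\eta$ active electrons, Koizumi et al. [6] obtain every 4-RDM element to error $\delta$ from $\tilde O(\eta^4/\delta^2)$ copies, which is nearly optimal for single-copy measurements.

Chen and King [7] read out one normalized observable from a single copy of a gapped ground state, in evolution time $\tilde O(1/(g\delta))$. Wada and Yoshioka [8] extended this to many observables. Their bound has an extra factor of order $n^4$ for the 4-RDM at half filling, or up to $\sqrt{2L}$ if one reads out all $N_l$ and $D_l$ instead.

Fault-tolerant algorithms for perturbation theory [9,10] treat the uncontracted energy, which is the expectation value of one operator. They do not address Eq. (1), a sum of $L$ ratios of expectation values.

*QW-NEVPT2 –* We assume block encodings

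$$
\langle0|U_H|0\rangle=H/\lambda,\qquad U_V=\sum_l|l\rangle\langle l|\otimes U_l,\qquad \langle0|U_l|0\rangle=V_l/c_l ,
$$

and write $\alpha^2=\sum_lc_l^2$. For example, $c_l$ can be the sum of the moduli of the Pauli coefficients of $V_l$. Let $Q_H$ and $Q_V$ count calls to $U_H$ and $U_V$, including controlled and inverse calls.

**Theorem 1.** Suppose we know $g$ and numbers $\omega\ge\Delta>0$ such that $|D_l|\ge\Delta N_l$ and $\|[H,V_l]\Psi\|\le\omega c_l$ for all $l$. From one copy of $\Psi$, QW-NEVPT2 estimates $E_{\rm SC}$ to error $\epsilon$ with probability at least $0.9$, using

$$
Q_H=O\!\left(\frac{\lambda\alpha^2}{\Delta^2\epsilon}\Big(1+\frac{\omega}{g}\Big)\right),\qquad
Q_V=O\!\left(\frac{\alpha^2\omega}{\Delta^2\epsilon}\right). \tag{2}
$$

The implied constants are universal, and $E_0$ need not be known.

One unit of evolution time costs about $\lambda$ queries. For $\omega\ge g$, the whole sum (1) therefore costs what Ref. [7] requires for a single observable of norm $\alpha^2\omega/\Delta^2$, without its logarithms.

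An input at trace distance $\mu$ from $\Psi$ changes the output distribution by at most $\mu$. Thus a variational state of fidelity $0.95$ still gives, with probability above $2/3$, an $\epsilon$-accurate correction for the *exact* active-space state. In an RDM method, the error of the trial state passes into the energy.

The workflow has two stages on the same copy: we estimate $E_0$, then $E_{\rm SC}$. The new ingredient is a linear system that enforces the strong contraction without evaluating any ratio. Its multipliers are analogues of the Z-vector of analytic gradient theory [11].

The system is handled with the transducers of Belovs, Jeffery and Yolcu [12]. Related uses of Schur complements appear in Refs. [13,14], and linear solvers that go beyond the condition number in Ref. [15].

*The contraction as a linear system –* Within the sector of $\Psi$, let $\mathcal R$ be the inverse of $C$ on $\Psi^\perp$, extended by zero on $\Psi$. Then $\|\mathcal R\|\le1/g$. Define

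$$
\begin{aligned}
x_l&=-t_lV_l\Psi, & r_l&=V_l\Psi+A_lx_l, & \xi_l&=x_l-t_lr_l,\\
z_l&=\mathcal RV_l^\dagger r_l, & Z&=-\mathcal R\sum_lV_l^\dagger\xi_l .
\end{aligned}
$$

Here $x_l$ is a component of the first-order wave function, and $r_l$ is the residual left by the contraction. The choice of $t_l$ gives

$$
\langle V_l\Psi|r_l\rangle=N_l-t_lD_l=0. \tag{3}
$$

Let $\tilde t_l$ be any real classical guess for $t_l$; zero is allowed. Set

$$
\begin{gathered}
\psi=\Psi,\qquad u_l=(t_l-\tilde t_l)\Psi,\\
z=-\mathcal R\sum_lV_l^\dagger(x_l-\tilde t_lr_l)=Z-\sum_l(t_l-\tilde t_l)z_l .
\end{gathered}
$$

These vectors satisfy the following equations, whose rows are named on the left:

$$
\begin{aligned}
\psi:&\quad Cz+\textstyle\sum_lV_l^\dagger(x_l-\tilde t_lr_l)=E_{\rm SC}\Psi,\\
z:&\quad C\psi=0,\\
x_l:&\quad A_lx_l+V_l\psi-r_l=0,\\
r_l:&\quad -x_l-\tilde t_lV_l\psi-V_lu_l=0,\\
u_l:&\quad Cz_l-V_l^\dagger r_l=0,\\
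z_l:&\quad Cu_l=0.
\end{aligned} \tag{4}
$$

Rows $z$, $x_l$, $r_l$ and $z_l$ follow from the definitions. The vectors $V_l^\dagger x_l$ and $V_l^\dagger r_l$ lie in the sector of $\Psi$, where $C\mathcal R=1-|\Psi\rangle\langle\Psi|$. Row $u_l$ therefore follows from Eq. (3). The left side of row $\psi$ is the projection of $\sum_lV_l^\dagger(x_l-\tilde t_lr_l)$ onto $\Psi$, which equals $-\sum_lt_lN_l\Psi$.

The ratios $t_l$ occur in the solution of (4), but not in its coefficients. The coefficient matrix is Hermitian, of the form

$$
M=\sum_ad_a|a\rangle\langle a|+\sum_e\big(|a_e\rangle\langle b_e|\otimes T_e+\text{h.c.}\big), \tag{5}
$$

where $a$ runs over the row names. The only nonzero $d_a$ are $d_{x_l}=\Delta_l$. The terms $e=(a_e,b_e,T_e)$ are of two types:

$$
\begin{aligned}
H:&\quad (z,\psi,C),\ \ (x_l,x_l,C/2),\ \ (z_l,u_l,C),\\
V:&\quad (x_l,\psi,V_l),\ \ (r_l,\psi,-\tilde t_lV_l),\ \ (r_l,u_l,-V_l),\ \ (r_l,x_l,-1).
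\end{aligned} \tag{6}
$$

Terms equal to zero are omitted.

*A quantum walk for the linear system –* The following lemma charges each term its normalization times the norms of the two vectors it connects. The solution itself need not be known.

**Lemma.** Let $M$ have the form (5), with known real $d_a$ and a distinguished row $0$ with $d_0=0$. Let $T_e=w_e\langle0|U_e|0\rangle$ with $w_e>0$. Assume that all unitaries $U_e$ of type $j\in\{H,V\}$ can be applied in superposition over $e$ with $O(1)$ calls to oracle $j$. Suppose that

$$
My=E\,|0\rangle\otimes\Psi,\qquad y_0=\Psi,\qquad\|y_a\|\le\beta_a,
$$

with known $\beta_a>0$ and $\beta_0=1$. Put

$$
\Lambda_j=\sum_{e\text{ of type }j}w_e\beta_{a_e}\beta_{b_e}.
$$

Fix $\gamma\in(0,1)$. There is a circuit acting on one copy of $\Psi$, with $O_\gamma(\Lambda_j/\epsilon)$ calls to oracle $j$, whose output is within $\gamma$ in norm of an ideal output. The ideal output leaves $\Psi$ unchanged and gives $E$ to error $\epsilon$ with probability at least $1-\gamma$.

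*Proof.* The number $E=\langle y|M|y\rangle$ is real. Row $0$ gives $|E|\le\tau:=2(\Lambda_H+\Lambda_V)$. If $\tau\le\epsilon$, output zero. Otherwise put $m=E/\tau$ and $\varphi=2\arctan m\in[-\pi/2,\pi/2]$.

*Step 1: a walk that produces $e^{i\varphi}$.* Introduce a port register with one state $|{\rm in}\rangle$ and two edge ports $|e,1\rangle,|e,2\rangle$ per term. Attach these edge ports to rows $a_e$ and $b_e$, respectively. Define

$$
|f_a\rangle=\delta_{a0}|{\rm in}\rangle+\frac1{\beta_a}\sum_{(e,o)\text{ attached to }a}\sqrt{\frac{w_e\beta_{a_e}\beta_{b_e}}{\tau}}\;|e,o\rangle .
$$

These vectors have disjoint supports. Write $|f_a,0\rangle$ when the block-encoding ancillas are in $|0\rangle$. As in a coined walk [16], define a shift and a coin,

$$
S=\sum_e|e,1\rangle\langle e,2|\otimes U_e+\text{h.c.},\qquad
G=2\sum_a\frac{|f_a,0\rangle\langle f_a,0|}{\|f_a\|^2-id_a/\tau}-1 .
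$$

The shift is Hermitian and squares to one on the edge ports. The coin uses no oracle. It is unitary, since its eigenvalues are $-1$ and $(\|f_a\|^2+id_a/\tau)/(\|f_a\|^2-id_a/\tau)$. By construction,

$$
\tau\langle f_a,0|S|f_b,0\rangle=M_{ab}-d_a\delta_{ab}.
$$

Let $p=\sum_a|f_a,0\rangle y_a$ and $q=Sp-m|{\rm in},0\rangle\Psi$. The linear system says that $\langle f_a,0|q\rangle=-d_ay_a/\tau$. Hence $\langle f_a,0|p+iq\rangle=(\|f_a\|^2-id_a/\tau)y_a$, and

$$
G(p+iq)=p-iq .
$$

On the in-port, $p\pm iq$ equals $(1\mp im)\Psi$. On the edge ports, $p+iSp=iS(p-iSp)$. Let $v$ be the edge part of $(p-iSp)/(1-im)$. Then

$$
G(\Psi\oplus iSv)=e^{i\varphi}\Psi\oplus v. \tag{7}
$$

Each port of $e$ carries squared norm at most $w_e\beta_{a_e}\beta_{b_e}/\tau$ in $p$. Since $S$ is Hermitian and preserves types, the type-$j$ parts satisfy $\|v_j\|^2\le2\|p_j\|^2\le4\Lambda_j/\tau$.

Steps 2 and 3 are the composition and implementation methods of Ref. [12], written out for this case.

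*Step 2: powers of the phase.* Add a position register $h=0,\dots,P-1$. For a control value $0\le k<P$, let $G_k$ apply $G$ at the positions $h<k$, and then move every in-port from $h$ to $h+1$ modulo $P$.

Place $e^{i\min(h,k)\varphi}\Psi$ on the in-port at each $h\ge1$. Place $e^{ih\varphi}v$ on the edge ports at each $h<k$. Call the resulting vector $v^{(k)}$. Assign the in-ports with $h\ge1$ a third type, $0$. Let $\tilde S$ be the identity on them and $iS$ on the edge ports. Equation (7), applied at each $h<k$, gives

$$
G_k(\Psi\oplus\tilde Sv^{(k)})=e^{ik\varphi}\Psi\oplus v^{(k)}, \tag{8}
$$

where $\Psi$ occupies the in-port at $h=0$. The parts of $v^{(k)}$ of each type have squared norms at most $W_0=P$ and $W_j=4P\Lambda_j/\tau$.

*Step 3: removing the unknown vector.* For $j\in\{0,H,V\}$, let $K_j$ be the least power of two that is at least $\max(1,12W_j/\gamma^2)$. Let $K=\max_jK_j$. Start with $\Psi$ on the in-port at $h=0$, and a clock in uniform superposition over $K$ values. For $s=0,\dots,K-1$, do the following.

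1. For each $j$ such that $K/K_j$ divides $s$, apply $\tilde S$ to all ports of type $j$.
2. Apply $G_k$ to the direct sum of the $h=0$ in-port at clock value $s$ and the ports of each type $j$ at clock value $s\bmod(K/K_j)$. Act as the identity elsewhere.

Suppose we added to the initial state the vector $v^{(k)}_j/\sqrt K$ at each clock value $0,\dots,K/K_j-1$, for every $j$. Each of these pieces would receive $\tilde S$ exactly once before each use. By Eq. (8), the circuit would multiply the input by $e^{ik\varphi}$ and restore the added vector exactly.

The added vector has squared norm at most $\sum_jW_j/K_j\le\gamma^2/4$. By unitarity, omitting it causes an error of norm at most $\gamma$. The control $k$ is preserved, so the same bound holds for superpositions of $k$.

At $s=0$ the edge ports are empty and $\tilde S$ can be skipped. It is therefore applied to type $j$ only $K_j-1\le96P\Lambda_j/(\tau\gamma^2)$ times.

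*Step 4: readout.* Phase estimation [17] with $P=O(\tau/(\gamma\epsilon))$ gives $\varphi$ to error $\epsilon/\tau$ with probability at least $1-\gamma$. Clip the estimate $\hat\varphi$ to $[-\pi/2,\pi/2]$ and output $\tau\tan(\hat\varphi/2)$. This function is $\tau$-Lipschitz on that interval. ∎

*QW-NEVPT2: query counts –* We first prove a bound that adapts to the instance.

**Theorem 2.** Suppose we know positive bounds $\bar x_l,\bar r_l,\bar z_l,\bar Z$ on the norms of $x_l,r_l,z_l,Z$, and positive bounds $\bar u_l\ge|t_l-\tilde t_l|$. From one copy of $\Psi$, one can estimate $E_{\rm SC}$ to error $\epsilon$ with probability at least $0.9$, using

$$
\begin{aligned}
Q_H&=O\Big(\frac\lambda\epsilon\Big[\bar Z+\sum_l(\bar x_l^2+\bar u_l\bar z_l)\Big]\Big),\\
Q_V&=O\Big(\frac1\epsilon\sum_lc_l\big[\bar x_l+(|\tilde t_l|+\bar u_l)\bar r_l\big]\Big).
\end{aligned} \tag{9}
$$

*Proof.* For $|E|\le\lambda$, form a linear combination of $U_H$, with weight $1/3$, and a one-qubit rotation with upper-left entry $-E/(2\lambda)$, with weight $2/3$. This gives a block encoding $U(E)$ of $(H-E)/(3\lambda)$. The rotation entry has modulus at most $1/2$, so

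$$
\|U(E)-U(E')\|\le|E-E'|/\lambda. \tag{10}
$$

Assume first that $E_0$ is known. Apply the Lemma to (4)–(6) with $\gamma=1/100$, taking $\psi$ as row $0$ and encoding $C$ by $U(E_0)$. Use $\beta_z=\bar Z+\sum_l\bar u_l\bar z_l$. We may assume $\bar x_l\le c_l(|\tilde t_l|+\bar u_l)$, since the right side also bounds $\|x_l\|$. The term $(r_l,x_l,-1)$ is then dominated by the other terms of type $V$. Summing the charges in (6) gives (9).

Let this circuit make $Q$ calls to $U(E_0)$. If $Q=0$, we are done. Otherwise, first apply the Lemma to the one-row system $H\Psi=E_0\Psi$, whose only term is $(0,0,H/2)$. With $O(Q)$ calls this gives an estimate $\hat E_0\in[-\lambda,\lambda]$ with error at most $\gamma\lambda/Q$, and returns the copy.

By Eq. (10), using $U(\hat E_0)$ in the second stage changes its output by at most $\gamma$. Each stage also contributes at most $2\gamma$ to the failure probability, so the total is at most $5\gamma$. ∎

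Subject to the stated bounds, a poor guess $\tilde t_l$ raises the cost but introduces no bias. Cumulant-approximated amplitudes can thus be used as guesses.

*Proof of Theorem 1.* Take $\tilde t_l=0$ and $\bar u_l=1/\Delta$. For $N_l>0$,

$$
r_l=-t_l(A_l-D_l/N_l)V_l\Psi .
$$

The norm $\|(A_l-b)V_l\Psi\|$ is smallest at the mean $b=D_l/N_l$. At $b=\Delta_l$ it equals $\|[H,V_l]\Psi\|$. For $N_l=0$ we have $r_l=0$. We may therefore take

$$
\bar x_l=\frac{c_l}\Delta,\qquad \bar r_l=\frac{\omega c_l}\Delta,\qquad \bar z_l=\frac{\omega c_l^2}{\Delta g},\qquad \bar Z=\frac{2\alpha^2\omega}{\Delta^2g}.
$$

Substitution in (9) gives (2). ∎

*QW-NEVPT2: the basis-set limit –* Fix the core and active orbitals, and with them $\lambda$ and $g$. Expand $H$ and $V_l$ in Majorana monomials, with coefficients $h_\mu$ and $v_{l\mu}$, and take $c_l=\sum_\mu|v_{l\mu}|$.

Every monomial of $H$ is even and commutes with all monomials disjoint from it. Every monomial of $V_l$ has degree at most three. Hence we may use

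$$
\omega=\max\Big(\Delta,\ 6\max_i\sum_{\mu\ni i}|h_\mu|\Big),
$$

which involves no virtual orbital.

There are $J=O(n^3)$ monomials of degree at most three. The Cauchy–Schwarz inequality, trace orthogonality of the monomials, and Bessel's inequality give

$$
\alpha^2\le J\sum_{l,\mu}|v_{l\mu}|^2=J\,2^{-n}\sum_l{\rm Tr}\,V_l^\dagger V_l\le J\max_\Phi\|\hat H\Phi\|^2 .
$$

Here $\hat H$ is the continuum electronic Hamiltonian, and $\Phi$ ranges over determinants with a filled core and any active occupation. The right side does not depend on the virtual orbitals. It is finite when the core and active orbitals have square-integrable second derivatives, as Gaussians do. Spin-free labels change it by a constant factor.

The counts (2) are thus bounded uniformly in the virtual basis, as long as $\Delta$ is bounded below.

*QW-NEVPT2: lower bounds –* Define

$$
\nu=\sum_l\|x_l\|^2,\qquad \zeta=\|Z\|,\qquad\kappa=\sum_lc_l\|\xi_l\| .
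$$

**Theorem 3.** Fix an instance with $\|H\|\le\lambda/2$, and with $\|V_l\|\le c_l/2$, $N_l>0$ and $x_l\perp\Psi$ for all $l$. Consider algorithms that have black-box access to $U_H$ and $U_V$ and receive $o(\epsilon^{-2})$ copies of $\Psi$. Require error at most $\epsilon$ with probability $2/3$, for all block encodings of all operators in a fixed neighborhood of the instance that obey the same selection rules. Then, as $\epsilon\to0$,

$$
Q_H\ge(1-o(1))\frac{\lambda(\zeta+\nu/2)}{18\epsilon},\qquad Q_V\ge\frac{\kappa}{9\epsilon}. \tag{11}
$$

On a sufficiently small neighborhood, Theorem 2 attains both bounds simultaneously, up to universal constants.

The condition $x_l\perp\Psi$ is automatic for a frozen core, because every perturber then has fewer active electrons than $\Psi$.

*Proof.* Consider the family $H+\theta X$, $V_l+\theta Y_l$, and fix $\tilde t_l$ at the value of $t_l$ for $\theta=0$. The solution $y$ of (4) is smooth near $\theta=0$, and $E_{\rm SC}=\langle y|M|y\rangle$. The terms containing $y'$ contribute $2E_{\rm SC}{\rm Re}\langle\Psi'|\Psi\rangle=0$ to its derivative. At $\theta=0$ we have $u_l=0$ and $z=Z$. With $\tilde X=X-\langle\Psi|X|\Psi\rangle$, this leaves

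$$
E_{\rm SC}'=\sum_l\langle x_l|\tilde X|x_l\rangle+2{\rm Re}\langle Z|\tilde X|\Psi\rangle+2{\rm Re}\sum_l\langle\xi_l|Y_l|\Psi\rangle .
$$

Let $\hat Z$ and $\hat\xi_l$ be the normalized vectors, with $\hat Z=0$ if $Z=0$. We use two choices.

- Take $Y_l=0$ and $X=\frac12(|\hat Z\rangle\langle\Psi|+|\Psi\rangle\langle\hat Z|-|\Psi\rangle\langle\Psi|)$. Then $\|X\|\le1$ and $E_{\rm SC}'=\zeta+\nu/2$.
- Take $X=0$ and $Y_l=c_l|\hat\xi_l\rangle\langle\Psi|$. Then $E_{\rm SC}'=2\kappa$.

In each case, the energies at $\theta=0$ and $\theta=3\epsilon/E_{\rm SC}'$ differ by more than $2\epsilon$ for small $\epsilon$. The two final states of the algorithm must therefore have trace distance at least $1/3$.

Encode each normalized operator $T$ by

$$
\begin{pmatrix}T&\sqrt{1-TT^\dagger}\\ \sqrt{1-T^\dagger T}&-T^\dagger\end{pmatrix}.
$$

This map is 2-Lipschitz for $\|T\|\le1/\sqrt2$. Indeed, the power series of the square root is majorized by $1-\sqrt{1-x^2}$, whose derivative is at most one there.

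For the first choice, only $U_H$ changes, by at most $2\theta/\lambda$. The reference state changes by $O(\epsilon)$, so all its copies together contribute trace distance $o(1)$. For the second choice, only $U_V$ changes, by at most $2\theta$. Replacing the oracle calls one at a time [18] gives $2\theta Q_H/\lambda+o(1)\ge1/3$ and $2\theta Q_V\ge1/3$, respectively. These are (11).

For the converse, Eq. (3) gives $\|\xi_l\|^2=\|x_l\|^2+t_l^2\|r_l\|^2$. In Theorem 2, take $\tilde t_l$ equal to the amplitudes of the fixed instance and $\bar u_l$ sufficiently small. Take the other bounds slightly above the true norms. These bounds hold on a neighborhood, and (9) becomes $O(\lambda(\nu+\zeta)/\epsilon)$ and $O(\kappa/\epsilon)$. ∎

**Corollary.** If $\lambda\ge4\max(g,\omega^2/\Delta)$, both counts in Theorem 1 are optimal in the worst case as $\epsilon\to0$, up to universal constants.

*Proof.* Use one label, with $c_l=\alpha$ and $\Delta_l=\Delta$. The reference sector has states $\Psi,\Phi$ with energies $0,2g$. The perturber sector has states $\chi_0,\chi_1$ with energies $0$ and $E_1=\Delta+\omega^2/\Delta$. With $\rho=\Delta/E_1$, set

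$$
V_l\Psi=\tfrac\alpha4\big(\sqrt{1-\rho}\,\chi_0+\sqrt\rho\,\chi_1\big),\qquad V_l\Phi=\tfrac\alpha4\hat\xi_l ,
$$

and let $V_l$ vanish on the perturber sector. This is well defined, since $\xi_l$ depends on $V_l$ only through $V_l\Psi$.

In the normalized perturber, $H$ has mean $\Delta$ and variance $\omega^2$. Hence $t_l=1/(2\Delta)$, $\|r_l\|=\alpha\omega/(8\Delta)$ and $\|[H,V_l]\Psi\|=\frac\alpha4\sqrt{\Delta^2+\omega^2}$. The hypotheses of Theorem 3 hold, and those of Theorem 1 hold on a neighborhood. Finally,

$$
\nu=\frac{\alpha^2}{64\Delta^2},\qquad\kappa\ge\frac{\alpha^2\omega}{16\Delta^2},\qquad\zeta=\frac{\kappa}{8g},
$$

so (11) matches (2). ∎

*Other contraction schemes –* In partially contracted NEVPT2, $x_l=-\sum_\mu t_{l\mu}B_{l\mu}\Psi$. The $B_{l\mu}$ are strings of active creation and annihilation operators with the selection rules of $V_l$. The amplitudes satisfy $\langle B_{l\mu}\Psi|r_l\rangle=0$.

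In (4), set $\tilde t_l=0$ and replace $V_lu_l$ by $\sum_\mu B_{l\mu}u_{l\mu}$. Take $u_{l\mu}=t_{l\mu}\Psi$ and $z_{l\mu}=\mathcal RB_{l\mu}^\dagger r_l$. The same verification applies, and the Lemma gives

$$
Q_H=O\Big(\frac\lambda\epsilon\Big[\|z\|+\sum_l\|x_l\|^2+\sum_{l,\mu}|t_{l\mu}|\,\|z_{l\mu}\|\Big]\Big),
$$

where each norm and modulus stands for a known upper bound. No overlap matrix is measured or diagonalized.

For the uncontracted energy, take $x_l=-A_l^{-1}V_l\Psi$ and delete $r_l,u_l,z_l$ from (4). If $\Delta$ bounds both $g$ and the uncontracted denominators from below, then $Q_H=O(\lambda\alpha^2/(\Delta^2\epsilon))$. This corresponds to evolution time $\alpha^2/(\Delta^2\epsilon)$ and one state preparation.

For comparison, the general bound of Günther et al. [10] is evolution time $\tilde O(\|h\|_1^{3/2}\|v\|_{2/3}^2/(\Delta^{7/2}\epsilon))$, with $1/\epsilon$ scaling also in the number of state preparations. There $h$ and $v$ are the Pauli coefficients of the unperturbed Hamiltonian and the perturbation, and $\|v\|_{2/3}\ge\alpha$. Their algorithm uses fewer ancillas than ours.

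*Conclusions and outlook –* The SC-NEVPT2 energy can be obtained at the Heisenberg limit from one copy of the reference state. Only two numbers are read out, $E_0$ and $E_{\rm SC}$. The query counts are optimal in the black-box model, and neither the size of the 4-RDM nor the number of perturbers appears in them.

The result has limits. QW-NEVPT2 needs deep coherent circuits, whereas QRDM-NEVPT2 runs on present devices. It needs prior bounds such as $g$ and $\Delta$. Its constants are large and unoptimized, and we have made no numerical study.

The gate count also grows with the basis. Up to logarithms, a direct implementation of $U_V$ is linear in the number of integrals, and the coin is linear in $L$. Finally, the lower bounds allow arbitrary operators, so they do not exclude savings from the two-body or local structure of a molecular Hamiltonian. Finding such savings, and extending the linear system (4) to internally contracted coupled cluster theory, remain open.
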